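# Weil–Petersson measure dominates Kontsevich measure: a short proof of Talbott's theorem on critical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Talbott proved that the critical exponent of a Weil–Petersson random surface with boundary lengths of order $L$ agrees in mean with that of a Kontsevich random ribbon graph, with error $O(L^{-13/12})$. We give a short proof, which also improves the error to $O(L^{-2}\log L)$. The main step is an exact formula. Under the spine map, the density of the Weil–Petersson measure with respect to the Kontsevich measure is $\det(I+S)$ for a real skew-symmetric matrix $S$, so it is at least $1$. Comparing the two measures then reduces to comparing their total masses.

## 1. Introduction

Fix $g\ge 0$ and $n\ge 1$ with $2g-2+n>0$, and put $d=6g-6+2n$. Let $\mathcal M=\mathcal M(\mathbf L)$ be the moduli space of genus $g$ hyperbolic surfaces with geodesic boundary components of lengths $\mathbf L=(L_1,\dots,L_n)$. The spine map $\Phi$ is a homeomorphism from $\mathcal M$ to the moduli space of genus $g$ metric ribbon graphs with face lengths $\mathbf L$. We use it to identify the two spaces, and write $\Gamma=\Phi(X)$.

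Thus $\mathcal M$ carries the Weil–Petersson measure $\nu_{WP}$ and the Kontsevich measure $\nu_K$. Their total masses are $V_{WP}$ and $V_K$, and the corresponding probability measures are $\mu_{WP}$ and $\mu_K$.

The *critical exponents* $\delta_X$ and $\delta_\Gamma$ are the exponential growth rates, with respect to length, of the number of closed geodesics (simple or not) on $X$ and on $\Gamma$. A closed geodesic on a graph is a closed path without backtracking. Recall that $0<\delta_X\le1$.

Whenever the parameter $L$ appears, we assume that $L/C\le L_i\le CL$ for all $i$. Implied constants, and the meaning of "large $L$", depend only on $g$, $n$ and $C$.

### Previous results

Mondello [Mo] and Do [Do] proved that the rescaled Weil–Petersson form converges pointwise to the Kontsevich form as the boundary lengths grow. Talbott [Ta, Theorem 1.6] proved that $\rho=d\mu_K/d\mu_{WP}$ exists and that, for large $L$ and every $1$-Lipschitz $f:\mathbb R\to\mathbb R$ with $f(0)=0$,
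$$\int_{\mathcal M}\bigl|f(\delta_X)-f(\delta_\Gamma)\rho\bigr|\,d\mu_{WP}=O(L^{-13/12}).$$
I know of no other proof and no better bound.

### New results

**Theorem 1.** *For every $\mathbf L\in\mathbb R_{>0}^n$, the measures $\nu_K$ and $\nu_{WP}$ are mutually absolutely continuous, and $\nu_K\le\nu_{WP}$.*

The normalization of $\nu_K$ is fixed in §2, and the density is given explicitly in (3).

**Theorem 2.** *For large $L$ and every $1$-Lipschitz $f:\mathbb R\to\mathbb R$ with $f(0)=0$,*
$$\int_{\mathcal M}|1-\rho|\,d\mu_{WP}=O(L^{-2}),\tag{1}$$
$$\int_{\mathcal M}\bigl|f(\delta_X)-f(\delta_\Gamma)\rho\bigr|\,d\mu_{WP}=O(L^{-2}\log L).\tag{2}$$

Together these contain Talbott's theorem.

The core of Talbott's proof [Ta, §§5–6] is an estimate of $d\nu_K/d\nu_{WP}$ on several regions of $\mathcal M$. It uses special systems of curves built by Dehn twisting, estimates of their intersection angles, and twist derivatives of graph lengths. We replace all of this by one identity (Lemma 3) and a convexity property due to Luo (Lemma 4). We also need no estimate of the probability that the spine has a short edge.

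No result of [Ta] is assumed. The elementary estimates in §4 follow ideas in [Do] and [Ta], and are proved in full. Shear coordinates and spines are also used together, in genus $0$, in [BMZ].

## 2. Standard facts

Let $G$ be a trivalent ribbon graph of genus $g$ with $n$ labelled faces and edge set $E$. There are finitely many such graphs. Let $p:\mathbb R^E\to\mathbb R^n$ sum the coordinates around each face, with multiplicity. Put
$$A_G(\mathbf L)=p^{-1}(\mathbf L),\qquad P_G(\mathbf L)=A_G(\mathbf L)\cap\mathbb R_{>0}^E .$$
The affine space $A_G(\mathbf L)$ has dimension $d$. Inequalities between vectors are meant coordinatewise.

For a half-edge $h$, let $h^+$ and $h^-$ be the edges that follow and precede it counterclockwise at its vertex. Define a matrix $B$ by
$$(By)_e=\sum_{h\text{ a half-edge of }e}(y_{h^-}-y_{h^+}).$$
Then $B$ is skew-symmetric. Also $pB=0$, because the sum around a face telescopes.

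Besides basic hyperbolic geometry, we use the following three facts.

**(F1) The spine map** ([BE], [Us], [Lu], [GL]; see also [Mo, §2] and [Do, §2]). The *spine* of $X$ is the set of points with at least two shortest paths to $\partial X$. We call these paths *ribs*. The spine is a graph with all valences at least $3$, and $X$ deformation retracts onto it along the ribs. Each edge projects along ribs onto two boundary segments of equal length, and this is its length in $\Gamma$.

This map has the following description in coordinates. Let $\mathcal T_G$ be the Teichmüller space of the thickening of $G$, with free boundary lengths, and let $\mathcal T_G(\mathbf L)$ be the slice with boundary lengths $\mathbf L$. Each edge $e$ is dual to a geodesic arc $\alpha_e$ orthogonal to the boundary. The lengths $a_e$ of these arcs identify $\mathcal T_G$ with $\mathbb R_{>0}^E$.

The arcs cut the surface into right-angled hexagons, one for each vertex of $G$. In a hexagon, label the arcs $\alpha_1,\alpha_2,\alpha_3$ counterclockwise, and let $x_i$ be the length of the boundary side opposite $\alpha_i$. Attach a real number $t_i$ to $\alpha_i$ by
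$$x_i=t_j+t_k,\qquad \{i,j,k\}=\{1,2,3\}.$$
Let $\ell_e$ be the sum of the two numbers attached to the two sides of $\alpha_e$.

Then $\ell$ maps $\mathcal T_G(\mathbf L)$ diffeomorphically onto an open subset of $A_G(\mathbf L)$ containing $P_G(\mathbf L)$. Where $\ell>0$, the spine is isotopic to $G$ and $\Gamma=(G,\ell)$. Every point of $\mathcal M$ is represented in some $\mathcal T_G(\mathbf L)$ by a point with $\ell\ge0$.

**(F2) The two Poisson brackets.** Orient the boundary lines of the universal cover $\widetilde X\subset\mathbb H^2$ so that $\widetilde X$ lies on their left. Replace each lifted hexagon by the ideal triangle spanned by the forward endpoints of its three boundary lines. This gives the ideal triangulation of $X$ dual to $G$ that spirals towards $\partial X$.

Suppose that triangles $\Delta,\Delta'$ share a side corresponding to $e$, and that their incircles touch it at $q,q'$. The *shear* $s_e$ is the signed distance from $q'$ to $q$, in the counterclockwise direction of $\partial\Delta$.

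By work of Thurston and Fock, $s:\mathcal T_G(\mathbf L)\to A_G(\mathbf L)$ is a diffeomorphism, and the Weil–Petersson bracket is
$$\{s_e,s_{e'}\}_{WP}=\kappa B_{ee'}$$
(see [FG], [CP, Theorem 2.5], [Ch]). On $P_G(\mathbf L)$, the bracket of the Kontsevich form is
$$\{\ell_e,\ell_{e'}\}_K=\kappa' B_{ee'}$$
([Ko]; see also [Do, §4]). Here $\kappa$ and $\kappa'$ are nonzero universal constants that depend on conventions. We normalize the Kontsevich form so that $\kappa'=\kappa$. This does not affect $\mu_K$.

Let $m_G$ be the translation-invariant symplectic volume on $A_G(\mathbf L)$ defined by the constant bracket $\kappa B$. All we need from (F2) is the following consequence:

> $\nu_{WP}$ is $m_G$ in the coordinates $s$, and $\nu_K$ is $m_G$ in the coordinates $\ell$.

**(F3) Mirzakhani's formulas** [Mi]. The volume is a polynomial
$$V_{WP}(\mathbf L)=\sum_{k_1+\dots+k_n\le d/2}c_k\,L_1^{2k_1}\cdots L_n^{2k_n},\qquad c_k>0.$$
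The $\nu_{WP}$-integral of the number of interior simple closed geodesics of length at most $r$ is a finite sum, over topological types, of constant multiples of $\int_0^r W(\mathbf L,x)\,x\,dx$. Here $W$ is the volume polynomial of the surface cut along a curve of length $x$. It has degree $d-2$.

## 3. The density: proof of Theorem 1

On $\mathcal T_G$ we use the coordinates
$$u_e=\log\cosh(a_e/2).$$

**Lemma 3.** *On $\mathcal T_G$ we have $s=\ell+Bu$.*

*Proof.* Take a lifted hexagon. Let $\beta_i$ be the boundary line opposite $\alpha_i$, let $\xi_i$ be its forward endpoint, and let $z_i$ be the midpoint of $\alpha_i$. Let $\Delta$ be the ideal triangle $\xi_1\xi_2\xi_3$.

The half-turn about $z_i$ exchanges the oriented lines $\beta_j$ and $\beta_k$, and hence exchanges $\xi_j$ and $\xi_k$. So $z_i$ lies on the side $\xi_j\xi_k$ of $\Delta$. Let $q_i$ be the point where the incircle touches this side. Let $\sigma_i$ be the signed distance from $z_i$ to $q_i$, in the counterclockwise direction of $\partial\Delta$.

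The neighbouring triangle has the same point $z_i$ on the common side and orients that side in the opposite way. Hence $s_e$ is the sum of the two numbers $\sigma$ attached to the two sides of $\alpha_e$.

Use the upper half-plane, with $\beta_3$ the imaginary axis and $\xi_3=\infty$. After scaling, $\alpha_1$ lies on $|z|=1$ and $\alpha_2$ lies on $|z|=e^{x_3}$. A point $z$ at distance $b$ from the imaginary axis has $\operatorname{Im}z=|z|/\cosh b$. Therefore
$$\log\operatorname{Im}z_1=-u_1,\qquad \log\operatorname{Im}z_2=x_3-u_2 .$$
The sides of $\Delta$ through $z_1$ and $z_2$ are vertical, oriented upward and downward respectively. The points $q_1$ and $q_2$ have the same height. So
$$\sigma_1+\sigma_2=\log\operatorname{Im}z_2-\log\operatorname{Im}z_1=t_1+t_2+u_1-u_2 .$$
This equation and its two cyclic permutations give $\sigma_1=t_1+u_3-u_2$, and cyclically. Adding over the two sides of $\alpha_e$ gives $s_e=\ell_e+(Bu)_e$. ∎

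**Lemma 4** (Luo [Lu]). *The matrix $H=-\partial\ell/\partial u$ is symmetric and positive definite.*

*Proof.* In one hexagon put $T=t_1+t_2+t_3$. The cosine law
$$\cosh a_i=\frac{\cosh x_i+\cosh x_j\cosh x_k}{\sinh x_j\sinh x_k}$$
gives
$$e^{2u_i}=\frac{1+\cosh a_i}{2}=\frac{\cosh t_i\,\cosh T}{\sinh(t_i+t_j)\,\sinh(t_i+t_k)} .$$
So the $3\times3$ matrix $M=-\partial u/\partial t$ satisfies
$$2M_{ij}=\coth(t_i+t_j)-\tanh T>0,$$
$$2(M_{ii}-M_{ij}-M_{ik})=\tanh T-\tanh t_i>0,$$
where we used $t_i+t_j=x_k>0$ and $T-t_i=x_i>0$. Thus $M$ is symmetric and strictly diagonally dominant with positive diagonal. It is therefore positive definite, and so is $M^{-1}=-\partial t/\partial u$.

For a vertex $v$, let $\pi_v:\mathbb R^E\to\mathbb R^3$ list the coordinates of the three edges at $v$, a loop being listed twice. Then $H=\sum_v\pi_v^{\mathsf T}M_v^{-1}\pi_v$. This is positive definite because the maps $\pi_v$ have no common kernel. ∎

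*Proof of Theorem 1.* If $d=0$, then $\mathcal M$ is a point and both measures are the unit mass. Assume $d>0$.

We first check that each wall $\{y\in A_G(\mathbf L):y_e=0\}$ is $m_G$-null.

- If $e$ is a loop, it bounds a face by itself. Then $y_e$ equals some $L_i$, and the wall is empty.
- If $e$ is not a loop and $G$ has more than two vertices, some edge $e'$ joins an endpoint of $e$ to a third vertex. Then $B_{ee'}=\pm1$. The columns of $B$ lie in $\ker p$, so $y_e$ is not constant on $A_G(\mathbf L)$.
- If $G$ has two vertices, then $(g,n)=(1,1)$, and $A_G(\mathbf L)$ is the plane $y_1+y_2+y_3=L_1/2$.

By (F1), the cells $P_G(\mathbf L)/\operatorname{Aut}G$ therefore have full $\nu_{WP}$-measure. They have full $\nu_K$-measure by definition.

By Lemmas 3 and 4, $\ell$ is a local coordinate system on $\mathcal T_G$, and
$$\partial s/\partial\ell=I-BH^{-1}.$$
Since $pB=0$, this matrix preserves $\ker p$ and induces the identity on $\mathbb R^E/\ker p$. So its determinant on $\ker p$, the tangent space of $A_G(\mathbf L)$, equals its full determinant.

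The matrix is conjugate to $I+S$, where $S=-H^{-1/2}BH^{-1/2}$ is real and skew-symmetric. The nonzero eigenvalues of $S$ come in pairs $\pm i\theta_j$ with $\theta_j$ real. By (F2), on each cell,
$$\frac{d\nu_{WP}}{d\nu_K}=\det(I-BH^{-1})=\prod_j(1+\theta_j^2)\in[1,\infty).\tag{3}$$
This proves the theorem. ∎

## 4. Lengths and critical exponents

In this section $\Gamma$ need not be trivalent. It has at most $N=6g-6+3n$ edges and fewer than $N$ vertices.

For a nontrivial free homotopy class $\gamma$, let $|\gamma|_X$ and $|\gamma|_\Gamma$ be the lengths of its geodesic representatives. Let $c(\gamma)$ be the number of edges traversed by the representative in $\Gamma$, with multiplicity. Put $\operatorname{sys}\Gamma=\min_\gamma|\gamma|_\Gamma$. This minimum is attained by an embedded cycle.

Define $R>0$ by $\cosh R=2g+n$. A hyperbolic disc of radius $R$ has area $2\pi(2g+n-1)$, which exceeds the area of $X$. Call $X$ *thin* if $\operatorname{sys}\Gamma\le2R$, and *thick* otherwise.

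**Lemma 5.**

(a) *For every $X$ and $\gamma$, we have $|\gamma|_\Gamma\le|\gamma|_X$.*

(b) *Suppose all closed geodesics of $X$ are longer than $2R$. (By (a), this holds if $X$ is thick.) Then all ribs have length at most $R$, and $|\gamma|_X\le|\gamma|_\Gamma+2R\,c(\gamma)$.*

(c) *If $X$ is thin, it has a simple closed geodesic of length at most $2R(N+1)$.*

*Proof.* (a) Let $x$ be arclength along $\partial X$ and $r$ the distance along ribs. The metric is $dr^2+\cosh^2r\,dx^2\ge dx^2$. So the retraction $X\to\Gamma$ along ribs does not increase lengths.

(b) If a point were at distance more than $R$ from $\partial X$, the disc of radius $R$ about it would embed, since there is no essential loop of length at most $2R$. This is impossible by area, so ribs have length at most $R$. Each edge of the spine is homotopic, relative to its endpoints, to a path made of a rib, the edge's boundary segment, and another rib. This gives the inequality.

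(c) Either $X$ has a closed geodesic of length at most $2R$, or (b) applies to a shortest cycle of $\Gamma$, which has at most $N$ edges. In both cases a shortest closed geodesic of $X$ has length at most $2R(N+1)$. A shortest closed geodesic is simple. ∎

**Lemma 6.** *Let $\varphi(w)=\dfrac1{w(1+w)}$. For every $X$,*
$$0\le\delta_\Gamma-\delta_X=O\bigl(\varphi(\operatorname{sys}\Gamma)\bigr).$$

*Proof.* Write $w=\operatorname{sys}\Gamma$. Lemma 5(a) gives $\delta_X\le\delta_\Gamma$.

A path of $N$ edges without backtracking repeats a vertex, so it has length at least $w$. Extend a closed geodesic $\gamma$ of $\Gamma$ periodically, and sum this bound over the $c(\gamma)$ possible starting edges. We get
$$c(\gamma)\le N|\gamma|_\Gamma/w.\tag{4}$$
There are at most $(2N)^k$ paths with $k$ edges, so (4) gives $\delta_\Gamma\le N\log(2N)/w$. This proves the lemma for thin $X$.

For thick $X$, Lemma 5(b) and (4) give $|\gamma|_X\le(1+2RN/w)|\gamma|_\Gamma$ for all $\gamma$. Hence $\delta_\Gamma\le(1+2RN/w)\delta_X$, and
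$$\delta_\Gamma-\delta_X\le 2RN\delta_\Gamma/w=O(w^{-2}).$$
Since $w>2R$, this is $O(\varphi(w))$. ∎

## 5. Total masses

For large $L$, the geodesic in Lemma 5(c) is not a boundary component. So (F3), with the fixed value $r=2R(N+1)$, gives
$$\nu_{WP}(\text{thin})=O(L^{d-2}).\tag{5}$$

The next lemma also follows from the intersection-theoretic volume formulas of Kontsevich and Mirzakhani. Lemma 3 gives a direct proof.

**Lemma 7.** *$V_K$ is the degree $d$ homogeneous part of the polynomial $V_{WP}$. Consequently $V_K\asymp L^d$, and $V_{WP}/V_K=1+O(L^{-2})$ for large $L$.*

*Proof.* We may assume $d>0$. The function
$$V_K(\mathbf L)=\sum_G\frac{m_G(P_G(\mathbf L))}{|\operatorname{Aut}G|}$$
is homogeneous of degree $d$.

Let $X$ be a thick surface in the cell of $G$. The two ribs from an interior point of an edge $e$ form an arc homotopic to $\alpha_e$. So $a_e\le2R$ by Lemma 5(b), and $0<u_e\le R$. Lemma 3 now gives $s_e\ge-2R$ for all $e$.

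Fix $\mathbf L$, and apply this observation and (5) to $\mathcal M(\lambda\mathbf L)$ for large $\lambda$. Divide the shear coordinates by $\lambda$. Using Theorem 1 for the first inequality, we get
$$V_K(\mathbf L)\le\frac{V_{WP}(\lambda\mathbf L)}{\lambda^d}\le\sum_G\frac{m_G\{y\in A_G(\mathbf L):y\ge-2R/\lambda\}}{|\operatorname{Aut}G|}+O_{\mathbf L}(\lambda^{-2}).$$
The sets on the right are bounded, since $\sum_e y_e=\frac12\sum_iL_i$. As $\lambda\to\infty$ they decrease to $\{y\in A_G(\mathbf L):y\ge0\}$. This set differs from $P_G(\mathbf L)$ only on the walls, which are null.

Hence $\lambda^{-d}V_{WP}(\lambda\mathbf L)\to V_K(\mathbf L)$, which is the first claim. The other claims follow because $V_{WP}$ has positive coefficients and only terms of even degree. ∎

## 6. Proof of Theorem 2

**The measures.** By Theorem 1 and Lemma 7, almost everywhere
$$\rho\le V_{WP}/V_K=1+O(L^{-2}).$$
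Since $\int\rho\,d\mu_{WP}=1$, it follows that
$$\int|1-\rho|\,d\mu_{WP}=2\int(\rho-1)_+\,d\mu_{WP}=O(L^{-2}).$$
This is (1).

**The systole.** By Theorem 1, (5) and Lemma 7,
$$\mu_K(\operatorname{sys}\Gamma\le2R)\le\nu_{WP}(\text{thin})/V_K=O(L^{-2})$$
for large $L$. After enlarging the constant, the bound $\mu_K(\operatorname{sys}\Gamma\le2R)=O(L^{-2})$ holds for all $L>0$, because $\mu_K$ is a probability measure.

Multiplying all edge lengths by $\lambda$ carries $\mu_K$ on $\mathcal M(\mathbf L)$ to $\mu_K$ on $\mathcal M(\lambda\mathbf L)$. It replaces $L$ by $\lambda L$ and leaves $C$ unchanged. Taking $\lambda=2R/w$ gives
$$\mu_K(\operatorname{sys}\Gamma\le w)=O(w^2/L^2)\qquad\text{for all }w>0.\tag{6}$$

**The exponents.** The function $\varphi$ is decreasing, and $w^2|\varphi'(w)|\le2/(1+w)$. By (6),
$$\int\varphi(\operatorname{sys}\Gamma)\,d\mu_K\le\varphi(L)+\int_0^L|\varphi'(w)|\,\mu_K(\operatorname{sys}\Gamma\le w)\,dw=O(L^{-2}\log L).$$
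So Lemma 6 gives
$$\int|\delta_\Gamma-\delta_X|\,d\mu_K=O(L^{-2}\log L).\tag{7}$$

**Conclusion.** Since $f$ is $1$-Lipschitz and $|f(\delta_X)|\le\delta_X\le1$,
$$\bigl|f(\delta_X)-f(\delta_\Gamma)\rho\bigr|\le|1-\rho|+|\delta_X-\delta_\Gamma|\,\rho .$$
Integrate against $\mu_{WP}$ and apply (1) and (7). This proves (2). ∎

**Remark.** Fix $\mathbf L$, and apply (2) on $\mathcal M(\lambda\mathbf L)$ to the $1$-Lipschitz function $x\mapsto f(\lambda x)/\lambda$. Taking $f(x)=x$ gives the convergence in mean of [Ta, Corollary 1.7]. Taking the supremum over $f$ and using Kantorovich duality gives the Wasserstein convergence of [Ta, Corollary 1.8]. In both, the rate improves from $\lambda^{-1/12}$ to $\lambda^{-1}\log\lambda$.
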